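\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newcommand{\cut}{\;\big|\;}

\title{Contiguous Cake Cutting:\\ A Short Proof of Hardness under Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cake can always be divided into intervals, one for each agent, so that no agent is envious. Goldberg, Hollender, and Suksompong showed that it is NP-hard to decide whether this remains possible once the leftmost agent, the order of the agents, or the position of a cut is prescribed. Their theorem holds for piecewise uniform valuations and tolerates a small constant amount of envy. We give a short, self-contained proof of it. All of our gadgets are made of unit intervals, and the analysis needs no isolation of gadgets, no induction, and no global count of the cuts. The tolerated envy improves from $0.01$ to any constant below $1/10$. The same gadgets also yield hardness when one agent must reach a prescribed utility.
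\end{abstract}

\section{Introduction}

In \emph{cake cutting}, agents with different tastes share a divisible resource, which is modeled as an interval. When the resource is a day in a meeting room or a stretch of shoreline, each share should be \emph{contiguous}. One would also like the division to be \emph{envy-free}, so that no agent would rather have someone else's share. These two goals are always compatible \citep{Stromquist80,Su99}.

Existence is no longer guaranteed under further constraints, such as a fixed order of service or a boundary that no share may cross. \citet[Theorem~4.1]{GHS20} proved that the resulting decision problems are NP-hard. Their reduction from \textsc{3-sat} controls where all of the cuts go. It first bounds from below the number of cuts in each gadget. It then separates consecutive gadgets by isolating intervals, each with an agent of its own, and shows by induction that every such interval uses up two cuts. A global count makes the lower bounds tight. This determines which agents share each gadget, and only then is a truth assignment read off. The purpose of this paper is to show that such control is unnecessary.

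\subsection{Our Contributions}

In Section~\ref{sec:hardness} we reprove the theorem of Goldberg et al., including all six variants treated in their full proof. The new idea is to use the constraint only to place a single interval, the \emph{decoy}, inside the piece of one agent. All variable agents see the decoy in this piece, which raises the value that each of them must receive. From there, one observation about envy, applied to the variables and then to the clauses, gives a satisfying assignment. We never need to know how many cuts a gadget contains, and there are no block values to tune. The proof works for envy $\varepsilon<1/10$, where the original is stated for $\varepsilon\le 0.01$. Its only external ingredient is the NP-hardness of \textsc{3-sat} \citep{GareyJo79}.

In Section~\ref{sec:utility} we apply the same gadgets to the requirement that a given agent obtain a prescribed utility. Goldberg et al.\ point to this problem in their conclusion as one that their construction does not handle.

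Two ingredients come from their proof. The first is the encoding of a clause by three agents, one of whom must receive little and is content only if a cut splits her value in a variable gadget. Our clause gadget is theirs with two blocks deleted. The second is the fact that every agent obtains positive value, which is their Claim~1. They prove it by following a sequence of agents with value zero, and we condense that argument into a count (Lemma~\ref{lem:positive}).

\subsection{Further Related Work}

We know of no proof of the theorem other than the original one. Without constraints, the question is how to find an allocation. \citet{DengQiSa12} showed that this is PPAD-complete for general preferences, and \citet{KawaseRoSa26} recently did so for piecewise constant additive valuations. \citet{MackenzieSu26} obtained hardness for a fixed number of agents with succinctly described valuations. On the positive side, envy $1/3$ is attainable in polynomial time \citep{GHS20}, and \citet{BarmanKu23} lowered this to $1/4+o(1)$.

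For indivisible items on a line, \citet{KawaseRoSa24} proved that it is NP-hard to decide whether envy-freeness up to one item can be achieved in a fixed order. Our instances are continuous versions of the discrete cakes of \citet{MarencoTe14}, in which no item is valued by two agents.

\section{Preliminaries}

The cake is the interval $[0,1]$. Each of $n$ agents values it according to a non-negative density with integral $1$. A valuation is \emph{piecewise uniform} if its density equals a positive constant on finitely many intervals and is zero elsewhere. An \emph{allocation} consists of cuts $0\le x_1\le\dots\le x_{n-1}\le 1$ and a bijection between the agents and the $n$ resulting intervals, called \emph{pieces}. Pieces may have length zero. An allocation is \emph{$\varepsilon$-envy-free} if no agent values another piece more than $\varepsilon$ above her own, and \emph{envy-free} if this holds with $\varepsilon=0$. Two intervals \emph{overlap} if their intersection has positive length.

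We describe an instance by a \emph{word} whose letters are names of agents. A word of length $L$ stands for the cake $[0,L]$. Its $t$th letter is the interval $[t-1,t]$, which is valued only by the agent that the letter names. An agent with $c$ letters has density $1/c$ on each of them. Rescaling to $[0,1]$ gives piecewise uniform valuations with non-overlapping supports, in which all numerators and denominators are at most $L$.

\section{Hardness for Constrained Allocations}\label{sec:hardness}

\begin{theorem}\label{thm:main}
Fix $0\le\varepsilon<1/10$ and an integer $k\ge1$. For each of the following constraints, it is NP-hard to decide whether some $\varepsilon$-envy-free allocation satisfies it, even for piecewise uniform valuations with non-overlapping supports:
\begin{enumerate}
\item agent $1$ holds the leftmost piece;
\item agents $1,\dots,k$ hold the first $k$ pieces, from left to right;
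\item agents $1,\dots,n$ hold the $n$ pieces, from left to right;
\item some cut lies at a given position;
\item the leftmost cut lies at a given position;
\item there is a cut at each of $k$ given positions.
\end{enumerate}
\end{theorem}

The idea is that an agent who sees two of her letters in another piece must stretch her own piece across two letters, and so takes whatever lies between them. The decoy makes every variable agent stretch. In doing so, she makes the agents of one of her two literals stretch, and we declare that literal false. A clause gadget has no room for all three of its agents to stretch.

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\varphi$ be a \textsc{3-sat} formula with variables $y_1,\dots,y_m$ and $r$ clauses of three literals each. By repeating a clause, we may assume that $r\ge k$.

\paragraph{Clause gadget.} The $i$th clause has three \emph{clause agents} $A_i,B_i,C_i$, one for each of its literals. Its gadget is
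\[
K_i=A_i\,B_i\,A_i\,B_i\,C_i\,B_i\,C_i .
\]

\paragraph{Variable gadget.} The variable $y_j$ has one \emph{variable agent} $V_j$. Let $P_j$ be a word that lists, once each, the clause agents whose literal is $y_j$. Let $N_j$ do the same for $\overline{y}_j$. Either word may be empty. The gadget is
\[
G_j=V_j\;P_jP_j\;V_j\;N_jN_j\;V_j .
\]

\paragraph{Instances.} With \emph{filler agents} $F_0,\dots,F_m$, define the \emph{decoy} $D$ and the \emph{body} $R$ by
\[
D=V_1V_1\;V_2V_2\cdots V_mV_m,
\qquad
R=F_0\;G_1F_1\;G_2F_2\cdots G_mF_m\;K_1K_2\cdots K_r .
\]
Let $S$ and $T$ be two more agents. We use the words
\[
W_1=D\,S\,R\quad\text{for constraints 1--3},
\qquad
W_2=TTSTT\;TTT\,D\,T\;R\quad\text{for constraints 4--6}.
\]
Both can be written down in polynomial time. The next two lemmas hold for any word that contains $D$ and $R$ as non-overlapping intervals and has no further letters of the agents of $R$.

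\begin{lemma}\label{lem:sound}
Let $\varepsilon<1/5$. Suppose that in some $\varepsilon$-envy-free allocation, $D$ lies in the piece of an agent other than $V_1,\dots,V_m$. Then $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
A variable or clause agent has at most five letters, so each is worth more than $\varepsilon$ to her. Hence the following holds for every such agent.
\begin{itemize}
\item[$(*)$] If two of her letters lie in another agent's piece, then her own piece is worth more than one letter to her, and so overlaps at least two of her remaining letters.
\end{itemize}
By $(*)$, the piece of $V_j$ overlaps the first two or the last two of her letters in $G_j$. If it overlaps the first two, it contains $P_jP_j$, and we set $y_j$ to false. Otherwise it contains $N_jN_j$, and we set $y_j$ to true. Every clause agent with a false literal now has two letters in the piece of a variable agent.

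Suppose that all literals of the $i$th clause are false. By $(*)$, each of $A_i,B_i,C_i$ has a piece that overlaps two of her letters in $K_i$. But then the piece of $A_i$ contains the first letter $B_i$ of $K_i$, and the piece of $C_i$ contains the last. This leaves only one letter for $B_i$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:complete}
If $\varphi$ is satisfiable, then $R$ can be divided among its agents in the order
\[
F_0,\;V_1,F_1,\;\dots,\;V_m,F_m,\;A_1,B_1,C_1,\;\dots,\;A_r,B_r,C_r,
\]
with a cut at the left end of every $K_i$, so that none of these agents is envious, however the rest of the cake is divided.
\end{lemma}

\begin{proof}
Fix a satisfying assignment. Give $V_j$ the part of $G_j$ between the bars:
\[
\cut V_jP_jP_jV_jN_j\cut N_jV_j\quad\text{if $y_j$ is false},
\qquad\quad
V_jP_j\cut P_jV_jN_jN_jV_j\cut\quad\text{if $y_j$ is true}.
\]
Each filler takes her own letter and the adjoining leftovers of the variable gadgets. In each clause, select one agent whose literal is true. According to whether this is $A_i$, $B_i$, or $C_i$, divide $K_i$ as
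\[
A_i\cut B_iA_iB_i\cut C_iB_iC_i,
\qquad
A_iB_iA_i\cut B_i\cut C_iB_iC_i,
\qquad\text{or}\qquad
A_iB_iA_i\cut B_iC_iB_i\cut C_i,
\]
and give the three parts to $A_i,B_i,C_i$ in this order.

A filler has all of her value. A variable agent or an unselected clause agent has two of her letters, and no piece contains three. A selected agent has one of her letters, and no piece contains two: her letters in $K_i$ are separated by cuts, and so are her letters in the variable gadget, because her literal is true.
\end{proof}

It remains to show that each constraint puts $D$ into the piece of $S$ or $T$. For this we need one more fact.

\begin{lemma}\label{lem:positive}
Let $\varepsilon<1/10$. In an $\varepsilon$-envy-free allocation of $W_1$ or $W_2$, every piece overlaps a letter of its owner.
\end{lemma}

\begin{proof}
Within her own letters, every agent has two non-overlapping intervals worth at least $1/5$ each. For a variable or clause agent, take two letters. For an agent with one letter, take its halves. For $T$, take $[0,2]$ and $[3,5]$.

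Let $Z$ be the set of agents who receive value zero. An agent in $Z$ values every piece below $1/10$. Each of her two intervals therefore overlaps at least three pieces, and so contains a whole piece of positive length. The owner of that piece is either the agent herself or someone to whom it is worthless, and in both cases belongs to $Z$. Thus the agents in $Z$ own at least $2|Z|$ distinct pieces, which forces $Z=\emptyset$.
\end{proof}

\paragraph{Prescribing agents.} Consider $W_1=D\,S\,R$. Let $S$ be agent $1$, and number the others in the order of Lemma~\ref{lem:complete}. If $\varphi$ is satisfiable, give $DS$ to $S$ and divide $R$ as in that lemma. This allocation is envy-free and satisfies constraints 1--3.

Conversely, in an $\varepsilon$-envy-free allocation that satisfies any of these constraints, the piece of $S$ starts at $0$. By Lemma~\ref{lem:positive} it reaches her letter, so it contains $D$. By Lemma~\ref{lem:sound}, $\varphi$ is satisfiable.

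\paragraph{Prescribing cuts.} Consider $W_2$ and prescribe the position $5$, marked here by a bar:
\[
TTSTT\cut TTT\,D\,T\;R .
\]
For constraint 6, also prescribe the left ends of $K_1,\dots,K_{k-1}$. If $\varphi$ is satisfiable, give $TTSTT$ to $S$, give $TTT\,D\,T$ to $T$, and divide $R$ as in Lemma~\ref{lem:complete}. Then $S$ has all of her value and $T$ has half of hers. The allocation is therefore envy-free, and it satisfies constraints 4--6.

Conversely, take an $\varepsilon$-envy-free allocation with a cut at $5$. We use Lemma~\ref{lem:positive} throughout, and note that each letter of $T$ is worth $1/8>\varepsilon$ to her. Suppose that the piece of $T$ lies to the left of $5$. It cannot contain the only letter of $S$, so it is worth at most two letters to $T$. The piece that starts at $5$ must reach a letter of its owner, so it contains $TTT$. Then $T$ has envy at least $1/8$, a contradiction.

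Hence the piece of $T$ lies to the right of $5$. Only $S$ can now own a piece in $[0,5]$, so she owns this entire interval, which includes four letters of $T$. The piece of $T$ must then be worth more than three letters to her, and so it contains $D$. By Lemma~\ref{lem:sound}, $\varphi$ is satisfiable. This proves Theorem~\ref{thm:main}.\qed

\begin{remark*}
Goldberg et al.\ mention two further variants: prescribing the first $k$ cuts, and prescribing the owner of the $k$th piece. For $k\ge2$, both follow by inserting one-letter agents $U_2\cdots U_k$ just before $R$. The proof of Lemma~\ref{lem:positive} is unaffected, and in the allocations constructed above each new agent takes her own letter. In $W_2$, the first $k$ cuts are then independent of the assignment and include the cut at $5$. In $W_1$, Lemma~\ref{lem:positive} implies that the pieces of $S,U_2,\dots,U_k$ appear in this order. Requiring $U_k$ to hold the $k$th piece therefore makes $S$ leftmost.
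\end{remark*}

\section{Hardness for Utility Constraints}\label{sec:utility}

A lower bound on one agent's utility can also force her to take the decoy.

\begin{theorem}
Fix $0<u\le1$ and $0\le\varepsilon<1/5$. It is NP-hard to decide whether some $\varepsilon$-envy-free allocation gives agent $1$ value at least $u$, even for piecewise uniform valuations with non-overlapping supports.
\end{theorem}

\begin{proof}
Let $q=\lceil 1/u\rceil$. Take $q$ copies $(D_1,R_1),\dots,(D_q,R_q)$ of the decoy and the body for $\varphi$, on disjoint sets of agents. Let $S$ be agent $1$, and consider the word
\[
S\,D_1\,S\,D_2\cdots S\,D_q\,S\;R_1R_2\cdots R_q .
\]
If $\varphi$ is satisfiable, give $S$ everything to the left of $R_1$ and apply Lemma~\ref{lem:complete} to each copy. The allocation is envy-free, and $S$ has value $1$. Conversely, each letter of $S$ is worth $1/(q+1)<u$ to her. If she receives at least $u$, her piece overlaps two of her letters and so contains some $D_t$. Lemma~\ref{lem:sound}, applied to that copy, shows that $\varphi$ is satisfiable.
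\end{proof}

\section{Conclusion}

All of the hardness results above have the same source: it is hard to decide whether an envy-free allocation can give a specified interval to a specified agent. To treat another constraint, it suffices to find a prefix in which that constraint can be met without envy and forces an outside agent to take the decoy. We do not know how far the bounds $1/10$ and $1/5$ can be raised. Our reduction also relies on agents who value several separate intervals, so it says nothing about valuations with a single block.

\end{document}
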